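\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vv}{\vc{v}}
\newcommand{\vwe}{\vc{w}_\ep}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\vpsi}{\boldsymbol{\psi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\curl}{\mathrm{curl}_h}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\intO}[1]{\int_\Omega #1 \dd x}
\newcommand{\pr}[2]{\langle #1 , #2 \rangle}
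\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the inviscid quasi-geostrophic limit for compressible rotating fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feireisl and Novotn\'y proved that weak solutions of the rotating barotropic Navier-Stokes system in a slab, with ill-prepared data, approach a solution of the inviscid quasi-geostrophic equation when the Mach and Rossby numbers equal $\ep \to 0$ and the viscosity vanishes. We give a short proof of their theorem. The fast waves and the slow flow are used separately as test functions, and the two results are combined by expanding a square in $L^2$. Neither the relative entropy inequality nor any quantitative dispersive estimate is needed: the decay of the waves follows from the Riemann-Lebesgue lemma.
\end{abstract}

\tableofcontents

\section{Introduction}
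\label{i}

Large scale geophysical flows are slow compared with both sound and rotation, and are almost inviscid. A basic model of this regime is the scaled \emph{Navier-Stokes system} for the density $\vr$ and the velocity $\vu$,
\begin{equation} \label{i1}
\partial_t \vr + \Div (\vr \vu) = 0,
\end{equation}
\begin{equation} \label{i2}
\partial_t (\vr \vu) + \Div (\vr \vu \otimes \vu) + \frac{1}{\ep} \vr\, \om \times \vu + \frac{1}{\ep^2} \Grad p(\vr) = \Div \mathbb{S}_\ep (\Grad \vu) + \vr \Grad G,
\end{equation}
\begin{equation} \label{i3}
\mathbb{S}_\ep (\Grad \vu) = \mu_\ep \Big( \Grad \vu + \Grad^t \vu - \frac{2}{3} \Div \vu \, \mathbb{I} \Big), \qquad \mu_\ep \searrow 0 .
\end{equation}
Here $\om = [0,0,1]$, $p$ is the pressure, and $G$ is a given potential. The Mach and Rossby numbers are both equal to $\ep$, and the Reynolds number is $1/\mu_\ep$. The fluid fills the slab $\R^2 \times (0,1)$, slips freely along its boundary, and is at rest with unit density at infinity. The data are \emph{ill-prepared}:
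\begin{equation} \label{i4}
\vr(0,\cdot) = \vr_{0,\ep} = 1 + \ep \vr^{(1)}_{0,\ep}, \qquad \vu(0,\cdot) = \vu_{0,\ep}.
\end{equation}
With the normalization $p'(1) = 1$, such data excite \emph{acoustic-Rossby waves}, which solve
\begin{equation} \label{i5}
\ep \partial_t [s, \vc{V}] + \B [s, \vc{V}] = 0, \qquad \B[s, \vc{V}] = [\Div \vc{V}, \ \om \times \vc{V} + \Grad s].
\end{equation}
The limit flow takes its values in the kernel of $\B$. Earlier work on this limit may be grouped as follows.

\begin{itemize}
\item \textsc{Fixed viscosity:} Feireisl, Gallagher, and Novotn\'y \cite{FGN} derived the viscous quasi-geostrophic equation. In that case local decay of the waves suffices, and it is supplied by the RAGE theorem.

\item \textsc{Vanishing viscosity:} The theorem considered here is due to Feireisl and Novotn\'y \cite{FN}. They insert a regularized limit flow plus a regularized wave into the relative entropy inequality of \cite{FJN}, and control the wave by the $L^1$-$L^\infty$ estimates of Guo, Peng, and Wang \cite{GPW}. Their paper \cite{FN2} treats another scaling by means of Bessel functions and van der Corput's lemma.

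\item \textsc{Inviscid fluids:} Ne\v{c}asov\'a and Tang \cite{NT} carried the method and the dispersive estimates of \cite{FN} over to measure-valued solutions of the Euler system; see Chaudhuri \cite{Ch} for well-prepared data. For strong solutions in the whole space, Fujii, Li, and Mu \cite{FLM} obtained convergence rates from Strichartz estimates.
\end{itemize}

Our proof of the theorem of \cite{FN} rests on two observations.

First, \emph{the waves need not enter a nonlinear computation}. Let $Z_\ep$ be the solution, written in variables in which the energy is $\frac12 \| Z_\ep \|^2_{L^2}$. Let $Y$ be the limit flow and $W_\ep$ the linear wave. The energy bound alone implies that $R_\ep = Z_\ep - Y - W_\ep$ is asymptotically orthogonal to every free wave. Hence the energy of $W_\ep$ cancels when $\| Z_\ep - Y \|^2_{L^2}$ is expanded. What remains is the usual weak-strong stability computation for an incompressible flow. The limit flow is never regularized, so no stability theory for the limit equation is needed.

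Second, \emph{no rate of decay is needed}. The waves must decay uniformly in space, because the convective term is bounded only in $L^1$. This qualitative fact follows by applying the Riemann-Lebesgue lemma to the angular frequency variable and then to the radial one. We never solve for the eigenvalues or differentiate them.

Several ingredients are borrowed. The splitting into slow flow and waves, and the Fourier description of $\B$, come from \cite{FGN}, \cite{FN}. The $L^2$ modulated energy with a square root of the pressure potential and an acoustic corrector goes back to Masmoudi \cite{Mas}; see also Brenier \cite{Bre}. Following a solution along the wave group is the filtering method of Schochet \cite{Sch}. Lemma \ref{Ld1} below is a qualitative substitute for the polar coordinate estimates of \cite{GPW}, \cite{FN2}. Apart from textbook analysis, the only result we quote is the well-posedness of the limit equation, which is needed already to state the theorem.

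Section \ref{m} contains the definitions and the statement. In Section \ref{r} we rewrite the equations in the energy variables. The decay of waves is shown in Section \ref{d}, and the proof is concluded in Section \ref{c}.

\section{Preliminaries, main result}
\label{m}

We adopt the setting of \cite{FN}. The pressure $p \in C[0,\infty) \cap C^3(0,\infty)$ satisfies
\begin{equation} \label{m1}
p(0) = 0, \quad p' > 0 \ \mbox{in}\ (0,\infty), \quad p'(1) = 1, \quad \lim_{\vr \to \infty} \frac{p'(\vr)}{\vr^{\gamma - 1}} = p_\infty > 0, \quad \gamma > \frac32 .
\end{equation}
We put
\[
H(\vr) = \vr \int_1^\vr \frac{p(z)}{z^2} \dd z, \qquad E(\vr) = H(\vr) - H'(1)(\vr - 1) - H(1).
\]
The slip condition is encoded by reflection. Thus $\Omega = \R^2 \times (\R / 2\mathbb{Z})$, $x = [x_h, x_3]$, and
\begin{equation} \label{m2}
\vr, \ \vu_h = [u_1,u_2], \ G \ \mbox{are even in}\ x_3, \qquad u_3 \ \mbox{is odd in}\ x_3 .
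\end{equation}
We write
\[
\overline{f} = \frac12 \int_{-1}^1 f \dd x_3, \qquad \nabla_h^\perp = [-\partial_{x_2}, \partial_{x_1}], \qquad \curl \vc{V} = \partial_{x_1} V_2 - \partial_{x_2} V_1 .
\]
The norm of $L^2(\Omega)$ is denoted by $\| \cdot \|$, and $\pr{A}{B} = \intO{A \cdot B}$ whenever the integral exists. Throughout, $0 < \ep \leq 1$, $0 < T < \infty$, and the constants $c$ do not depend on $\ep$.

A pair $[\vr, \vu]$ with the symmetry (\ref{m2}) is a \emph{finite energy weak solution} of (\ref{i1} - \ref{i4}) if it has the following properties.

\begin{itemize}
\item $\vr \geq 0$, $\vr - 1 \in L^\infty(0,T; (L^2 + L^\gamma)(\Omega))$, and $\vu \in L^2(0,T; W^{1,2}(\Omega;\R^3))$.

\item For all scalar $\varphi$ and vector-valued $\vpsi$ in $C_c^\infty([0,T) \times \Omega)$,
\begin{equation} \label{m3}
\int_0^T \!\! \intO{ (\vr \partial_t \varphi + \vr \vu \cdot \Grad \varphi) } \dd t = - \intO{ \vr_{0,\ep} \varphi(0,\cdot) },
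\end{equation}
\begin{multline} \label{m4}
\int_0^T \!\! \intO{ \Big( \vr \vu \cdot \partial_t \vpsi + \vr \vu \otimes \vu : \Grad \vpsi - \frac{1}{\ep} \vr (\om \times \vu) \cdot \vpsi + \frac{1}{\ep^2} p(\vr) \Div \vpsi \Big) } \dd t \\
= \int_0^T \!\! \intO{ \big( \mathbb{S}_\ep(\Grad \vu) : \Grad \vpsi - \vr \Grad G \cdot \vpsi \big) } \dd t - \intO{ \vr_{0,\ep} \vu_{0,\ep} \cdot \vpsi(0,\cdot) } .
\end{multline}

\item For a.a. $\tau \in (0,T)$,
\begin{multline} \label{m5}
\intO{ \Big( \frac12 \vr |\vu|^2 + \frac{E(\vr)}{\ep^2} \Big)(\tau,\cdot) } + \int_0^\tau \!\! \intO{ \mathbb{S}_\ep(\Grad \vu) : \Grad \vu } \dd t \\
\leq \intO{ \Big( \frac12 \vr_{0,\ep} |\vu_{0,\ep}|^2 + \frac{E(\vr_{0,\ep})}{\ep^2} \Big) } + \int_0^\tau \!\! \intO{ \vr \Grad G \cdot \vu } \dd t .
\end{multline}
\end{itemize}

\subsection{Limit system}

The limit $[q, \vv]$ is independent of $x_3$ and solves
\begin{equation} \label{m6}
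\vv = [\nabla_h^\perp q, 0], \qquad \partial_t (\Delta_h q - q) + \vv_h \cdot \nabla_h \Delta_h q = 0, \qquad q(0,\cdot) = q_0 .
\end{equation}
The first relation is the geostrophic balance $\om \times \vv + \Grad q = 0$. The following result comes from Oliver \cite[Theorem 3]{Oli}, in the form used in \cite{FN}.

\begin{Proposition} \label{Pm1}
For $q_0 \in W^{4,2}(\R^2)$ and any $T > 0$, problem (\ref{m6}) has exactly one solution
\[
q \in C([0,T]; W^{4,2}(\R^2)) \cap C^1([0,T]; W^{3,2}(\R^2)).
\]
\end{Proposition}

\subsection{Main result}

\begin{Theorem} \label{Tm1}
Assume (\ref{m1}) and $\Grad G \in (L^2 \cap L^\infty)(\Omega;\R^3)$. Let $G$ and the data (\ref{i4}) have the symmetry (\ref{m2}). Suppose that $\vr^{(1)}_{0,\ep}$ is bounded in $L^\infty(\Omega)$ and that
\[
\vr^{(1)}_{0,\ep} \to \vr^{(1)}_0, \quad \vu_{0,\ep} \to \vu_0 \quad \mbox{in}\ L^2(\Omega), \qquad \vr^{(1)}_0 \in W^{2,2}(\Omega), \quad \vu_0 \in W^{3,2}(\Omega;\R^3).
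\]
Define $q_0 \in W^{4,2}(\R^2)$ by
\begin{equation} \label{m7}
- \Delta_h q_0 + q_0 = \overline{\vr^{(1)}_0} - \curl \overline{\vu_0},
\end{equation}
and let $[q,\vv]$ be the solution of (\ref{m6}). Put $\beta = \min\{2,\gamma\}$.

Then every family $[\vre,\vue]$ of finite energy weak solutions satisfies
\[
\frac{\vre - 1}{\ep} \to q \ \mbox{weakly-(*) in}\ L^\infty(0,T; (L^2 + L^\beta)(\Omega)),
\]
\[
\sqrt{\vre} \vue \to \vv \ \mbox{weakly-(*) in}\ L^\infty(0,T; L^2(\Omega;\R^3))
\]
as $\ep \to 0$. Both limits are strong in $L^1((0,T) \times K)$ for every compact $K \subset \Omega$.
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 2.1]{FN}. The hypotheses made there, namely $\Grad G \in L^\infty \cap L^r$ for some $1 \leq r < 2$ and $[\vr^{(1)}_0, \vu_0] \in W^{m-1,2} \times W^{m,2}$ for some $m \geq 3$, imply ours. The exponent $\beta$ is the one specified in \cite[Section 3.3]{FN}.

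The analogue of (\ref{m7}) is printed in \cite{FN} with a plus sign before the curl. With the usual orientation, for which $\curl \vv = \Delta_h q$, the sign must be minus: the balanced data $\vr^{(1)}_0 = \phi(x_h)$, $\vu_0 = [\nabla_h^\perp \phi, 0]$ have to produce $q_0 = \phi$.
\end{Remark}

In the proof we let $\ep$ run through an arbitrary sequence tending to zero. This allows us to discard one null set of times for all $\ep$ at once.

\section{Energy variables, uniform bounds}
\label{r}

\subsection{Energy variables}

Let $h(\vr) = \mathrm{sgn}(\vr - 1) \sqrt{2E(\vr)}$. For all $\vr \geq 0$,
\begin{multline} \label{r1}
|h(\vr) - (\vr - 1)| + (\sqrt{\vr} - 1)^2 + |p(\vr) - p(1) - (\vr - 1)| \\
+ \min \{ |\vr - 1|^2, |\vr - 1|^\beta \} \leq c E(\vr).
\end{multline}
Indeed, $E''(\vr) = p'(\vr)/\vr$. Near $\vr = 1$ we therefore have $E(\vr) = \frac12 (\vr - 1)^2 + O(|\vr - 1|^3)$, and each term on the left is $O((\vr - 1)^2)$. For large $\vr$, the function $E$ is comparable to $\vr^\gamma$, and each term is $O(\vr^\gamma)$. On the remaining compact set, $E$ is continuous and positive.

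We use both the conservative variables $U_\ep$ and the \emph{energy variables} $Z_\ep$:
\[
U_\ep = [\vr^{(1)}_\ep, \vre \vue] = \Big[ \frac{\vre - 1}{\ep}, \vre \vue \Big], \qquad
Z_\ep = [z_\ep, \vwe] = \Big[ \frac{h(\vre)}{\ep}, \sqrt{\vre} \vue \Big].
\]
We also put $\pi_\ep = \ep^{-2} \big( p(\vre) - p(1) - (\vre - 1) \big)$. Since $E(\vre) = \ep^2 z_\ep^2/2$ and $\vre \vue - \vwe = (\sqrt{\vre} - 1) \vwe$, inequality (\ref{r1}) yields the pointwise bounds
\begin{equation} \label{r2}
|U_\ep - Z_\ep| \leq c \ep |Z_\ep|^2, \qquad |\pi_\ep| + \min \{ |\vr^{(1)}_\ep|^2, |\vr^{(1)}_\ep|^\beta \} \leq c |Z_\ep|^2 .
\end{equation}
Let $U_{0,\ep}$, $Z_{0,\ep}$ be the same quantities formed from the initial data. As $\vr^{(1)}_{0,\ep}$ is uniformly bounded,
\begin{equation} \label{r3}
U_{0,\ep} \to Z_0, \quad Z_{0,\ep} \to Z_0 \quad \mbox{in}\ L^2(\Omega;\R^4), \qquad \mbox{where}\ Z_0 = [\vr^{(1)}_0, \vu_0].
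\end{equation}

\subsection{Uniform bounds}

Write $\Gamma = [0, \Grad G]$ and $\mathbb{S}_\ep = \mathbb{S}_\ep(\Grad \vue)$. This tensor is symmetric and traceless, so $2 \mu_\ep \mathbb{S}_\ep : \Grad \vue = |\mathbb{S}_\ep|^2$. Thus (\ref{m5}) reads
\begin{equation} \label{r4}
\| Z_\ep(\tau) \|^2 + \frac{1}{\mu_\ep} \int_0^\tau \| \mathbb{S}_\ep \|^2 \dd t \leq \| Z_{0,\ep} \|^2 + 2 \int_0^\tau \pr{U_\ep}{\Gamma} \dd t .
\end{equation}
For fixed $\ep$, the right-hand side is bounded in $\tau$, by the integrability of $\vre$ and $\vue$ and the embedding $W^{1,2} \subset L^2 \cap L^6$. By (\ref{r2}), $|\pr{U_\ep}{\Gamma}| \leq c (1 + \| Z_\ep \|^2)$. Gronwall's lemma now gives
\begin{equation} \label{r5}
\esssup_{\tau \in (0,T)} \| Z_\ep(\tau) \| \leq c, \qquad \int_0^T \| \mathbb{S}_\ep \|^2 \dd t \leq c \mu_\ep .
\end{equation}
In particular, $U_\ep - Z_\ep = O(\ep)$ and $\pi_\ep = O(1)$ in $L^\infty(0,T;L^1(\Omega))$.

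\subsection{Weak formulation in the energy variables}

Let $X = C([0,T]; W^{3,2}(\Omega;\R^4)) \cap C^1([0,T]; W^{2,2}(\Omega;\R^4))$, and let $L_\ep = \partial_t + \ep^{-1} \B$.

\begin{Lemma} \label{Lr1}
There are numbers $\eta_\ep \to 0$ such that, for all $\tau$ outside a null set and all $\Phi = [\varphi, \vpsi] \in X$,
\begin{multline} \label{r6}
\pr{Z_\ep(\tau)}{\Phi(\tau)} - \pr{Z_0}{\Phi(0)} \\
= \int_0^\tau \Big( \pr{Z_\ep}{L_\ep \Phi} + \pr{\Gamma}{\Phi} + \intO{ (\vwe \otimes \vwe + \pi_\ep \mathbb{I}) : \Grad \vpsi } \Big) \dd t + e_\ep,
\end{multline}
where
\[
|e_\ep| \leq \eta_\ep \sup_{t \in [0,T]} \big( \| \Phi \|_{W^{3,2}(\Omega)} + \| L_\ep \Phi \|_{W^{2,2}(\Omega)} \big).
\]
\end{Lemma}

\begin{proof}
Replace $\vr$ by $\vr - 1$ in the density terms of (\ref{m3}), and $p(\vr)$ by $p(\vr) - p(1)$ in (\ref{m4}); both identities remain true. Divide the first by $\ep$, add the second, and cut off the test functions at time $\tau$. Since $-(\om \times \vue) \cdot \vpsi = \vue \cdot (\om \times \vpsi)$, we get
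\begin{multline*}
\pr{U_\ep(\tau)}{\Phi(\tau)} - \pr{U_{0,\ep}}{\Phi(0)} = \int_0^\tau \pr{U_\ep}{L_\ep \Phi} \dd t \\
+ \int_0^\tau \!\! \intO{ \Big( (\vwe \otimes \vwe + \pi_\ep \mathbb{I} - \mathbb{S}_\ep) : \Grad \vpsi + (1 + \ep \vr^{(1)}_\ep) \Grad G \cdot \vpsi \Big) } \dd t
\end{multline*}
for smooth compactly supported $\Phi$ and a.a. $\tau$. Now $U_\ep$ is bounded in $L^\infty(0,T; L^1 + L^2)$, and $W^{2,2}(\Omega) \subset L^2 \cap L^\infty$. Hence both sides are continuous in $\Phi \in X$. Using a countable dense set of smooth compactly supported functions, we obtain the identity for all $\Phi \in X$, with one exceptional set of times.

It remains to replace $U_\ep$ by $Z_\ep$ and $U_{0,\ep}$ by $Z_0$, and to drop the terms containing $\mathbb{S}_\ep$ and $\ep \vr^{(1)}_\ep$. By (\ref{r2}) and (\ref{r5}), the error is as stated, with $\eta_\ep = c (\ep + \sqrt{\mu_\ep} + \| U_{0,\ep} - Z_0 \|)$. This tends to zero by (\ref{r3}).
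\end{proof}

\section{Decay of waves}
\label{d}

\subsection{The wave operator and its kernel}

In the Fourier variables $\xi \in \R^2$, $k \in \pi \mathbb{Z}$, the operator $\B$ is multiplication by $\ii \mathcal{A}(\xi,k)$, where
\[
\mathcal{A}(\xi,k) = \begin{bmatrix} 0 & \xi_1 & \xi_2 & k \\ \xi_1 & 0 & \ii & 0 \\ \xi_2 & -\ii & 0 & 0 \\ k & 0 & 0 & 0 \end{bmatrix}
\]
is Hermitian, and
\begin{equation} \label{d1}
\det (\lambda - \mathcal{A}(\xi,k)) = (\lambda^2 - 1)(\lambda^2 - k^2) - \lambda^2 |\xi|^2 .
\end{equation}
Consequently, $e^{-t\B}$ is a group of isometries of each space $W^{l,2}(\Omega;\R^4)$, $l \geq 0$.

The equation $\B[s,\vc{V}] = 0$ says that $\partial_{x_3} s = 0$, $\vc{V}_h = \nabla_h^\perp s$, and $\partial_{x_3} V_3 = 0$. The kernel of $\B$ in $L^2(\Omega;\R^4)$ is thus
\[
\N = \big\{ [\phi, \nabla_h^\perp \phi, b] \ \big| \ \phi \in W^{1,2}(\R^2), \ b \in L^2(\R^2) \big\}.
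\]
Its orthogonal complement is invariant under the group. Integration by parts shows that
\begin{equation} \label{d2}
[s,\vc{V}] \in \N^\perp \quad \Longleftrightarrow \quad \overline{s} = \curl \overline{\vc{V}} \ \mbox{and}\ \overline{V_3} = 0 \ \mbox{in the sense of distributions}.
\end{equation}

\subsection{Decay via the Riemann-Lebesgue lemma}

Call a continuous real function on an interval \emph{non-singular} if the preimage of every Lebesgue null set is a null set.

\begin{Lemma} \label{Ld1}
If $\lambda : (0,\infty) \to \R$ is non-singular and $a \in L^1(\R^2)$, then
\[
\sup_{y \in \R^2} \Big| \int_{\R^2} e^{\ii y \cdot \xi - \ii t \lambda(|\xi|)} a(\xi) \dd \xi \Big| \to 0 \quad \mbox{as}\ |t| \to \infty .
\]
\end{Lemma}

\begin{proof}
Let $\nu$ be non-singular on an interval $J$, and let $\mathcal{K} \subset L^1(J)$ be compact. Then
\begin{equation} \label{d3}
\sup_{f \in \mathcal{K}} \Big| \int_J e^{\ii t \nu(r)} f(r) \dd r \Big| \to 0 \quad \mbox{as}\ |t| \to \infty .
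\end{equation}
For a single $f$ this is the Riemann-Lebesgue lemma, because the image of the measure $f \dd r$ under $\nu$ is absolutely continuous. The convergence is uniform on $\mathcal{K}$ because these functionals on $L^1(J)$ have norm at most one.

Write $\vc{e}_\theta = [\cos \theta, \sin \theta]$ and $y = |y| \vc{e}_\alpha$. The integral in the lemma equals $\int_0^\infty e^{-\ii t \lambda(r)} f_y(r) \dd r$, where
\[
f_y(r) = r \int_0^{2\pi} e^{\ii r |y| \cos \theta} a(r \vc{e}_{\theta + \alpha}) \dd \theta .
\]
For a.a. $r$, the translates of $\theta \mapsto a(r \vc{e}_\theta)$ form a compact subset of $L^1(0,2\pi)$. So (\ref{d3}) with $\nu = \cos$ shows that $f_y(r) \to 0$ as $|y| \to \infty$. Moreover, $f_y(r)$ is continuous in $y$ and is dominated by $r \int_0^{2\pi} |a(r \vc{e}_\theta)| \dd \theta \in L^1(0,\infty)$.

Hence $y \mapsto f_y$ is a continuous map into $L^1(0,\infty)$ that vanishes at infinity. The set $\{ f_y \}_{y \in \R^2} \cup \{ 0 \}$ is therefore compact, and (\ref{d3}) with $\nu = \lambda$ finishes the proof.
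\end{proof}

Let $\mathcal{D}$ consist of those $\Phi \in \N^\perp$ whose Fourier transform has bounded support. Frequency truncation commutes with $\B$, so $\mathcal{D}$ is dense in $\N^\perp$.

\begin{Proposition} \label{Pd1}
As $|t| \to \infty$:
\begin{itemize}
\item[(i)] $e^{-t\B} \Phi \to 0$ in $W^{1,\infty}(\Omega)$ for every $\Phi \in \mathcal{D}$;
\item[(ii)] $\| g \, e^{-t\B} \Phi \| \to 0$ for every $\Phi \in \N^\perp$ and $g \in (L^2 \cap L^\infty)(\Omega)$. In particular, $e^{-t\B} \Phi \to 0$ weakly in $L^2(\Omega;\R^4)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Fix $k$. By (\ref{d1}), the ordered eigenvalues $\lambda_j$ of $\mathcal{A}(\xi,k)$ are continuous functions of $r = |\xi|$. For $k \neq 0$ none of them vanishes, and for $k = 0$ they are $0$, $0$, $\pm \sqrt{1 + r^2}$. On a non-vanishing branch,
\[
r^2 = \frac{(\lambda_j^2 - 1)(\lambda_j^2 - k^2)}{\lambda_j^2} .
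\]
The right-hand side is a $C^1$ function of $\lambda_j \neq 0$, and such functions map null sets to null sets. Thus the branch is non-singular. For $r > 0$ it is also simple, since (\ref{d1}), as a polynomial in $\lambda^2$, has the discriminant $(1 + r^2 + k^2)^2 - 4k^2 > 0$. Its orthogonal eigenprojection $\Pi_j(\xi,k)$ is therefore continuous for $\xi \neq 0$.

If $\Phi \in \mathcal{D}$, then $\hat \Phi(\xi,k)$ is orthogonal to $\ker \mathcal{A}(\xi,k)$ for a.a. $\xi$, so only non-vanishing branches contribute. Up to a constant factor, $e^{-t\B} \Phi$ is a finite sum of terms
\[
e^{\ii k x_3} \int_{\R^2} e^{\ii x_h \cdot \xi - \ii t \lambda_j(|\xi|,k)} \, \Pi_j(\xi,k) \hat \Phi(\xi,k) \dd \xi .
\]
The amplitudes are square integrable with bounded support, hence integrable. Lemma \ref{Ld1} gives decay in $L^\infty$. The derivatives of $\Phi$ also belong to $\mathcal{D}$, which proves (i).

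For $\Phi \in \mathcal{D}$, statement (ii) follows from (i) and $g \in L^2$. It extends to $\N^\perp$ by density, since $g$ is bounded and the group is isometric.
\end{proof}

\subsection{Decomposition of the solution}

Put $Y = [q, \vv]$. By Proposition \ref{Pm1}, $Y \in X$, and $Y(t) \in \N$ for all $t$. The criterion (\ref{d2}) shows that the following three vectors belong to $\N^\perp$:
\begin{equation} \label{d4}
\Gamma, \qquad W_0 = Z_0 - Y(0), \qquad F(t) = \partial_t Y + \Big[ 0, \ \vv \cdot \Grad \vv + \frac12 \Grad |\vv|^2 \Big].
\end{equation}
For $\Gamma$ this is immediate. For $W_0$ it is equation (\ref{m7}) together with the oddness of the third component of $\vu_0$. For $F$ it is equation (\ref{m6}), because $\curl (\partial_t \vv + \vv \cdot \Grad \vv) = \partial_t \Delta_h q + \vv_h \cdot \nabla_h \Delta_h q$.

Since $\Div \vv = 0$, the relation $\pr{F}{Y} = 0$ reduces to $\pr{\partial_t Y}{Y} = 0$. Thus
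\begin{equation} \label{d5}
\| Y(t) \| = \| Y(0) \| .
\end{equation}

Finally, we define the wave and the remainder by
\[
W_\ep(t) = e^{-t\B/\ep} W_0, \qquad R_\ep = Z_\ep - Y - W_\ep .
\]
By (\ref{r5}), $R_\ep$ is bounded in $L^\infty(0,T;L^2(\Omega;\R^4))$.

\section{Convergence}
\label{c}

We shall prove that
\begin{equation} \label{c1}
\esssup_{\tau \in (0,T)} \| R_\ep(\tau) \| \to 0 \quad \mbox{as}\ \ep \to 0 .
\end{equation}
Below, $o(1)$ denotes a quantity that tends to zero with $\ep$, uniformly in $\tau$ outside the discarded null set.

\subsection{Testing with waves}

\begin{Lemma} \label{Lc1}
For every $\Phi \in \N^\perp$,
\[
\sup_{\sigma \in \R} \big| \pr{R_\ep(\tau)}{e^{-\sigma \B} \Phi} \big| = o(1).
\]
\end{Lemma}

\begin{proof}
As $R_\ep$ is bounded and the group is isometric, we may assume that $\Phi \in \mathcal{D}$. Given $\tau$ and $\sigma$, we use in (\ref{r6}) the test function
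\[
\Phi_\ep(t) = e^{-(\sigma + (t - \tau)/\ep) \B} \Phi .
\]
It satisfies $L_\ep \Phi_\ep = 0$, and its $W^{3,2}$ norm is that of $\Phi$. Since $\Phi_\ep(t) \in \N^\perp$ and $Y(t) \in \N$,
\[
\pr{Z_0}{\Phi_\ep(0)} = \pr{W_0}{\Phi_\ep(0)} = \pr{W_\ep(\tau)}{\Phi_\ep(\tau)} = \pr{Y(\tau) + W_\ep(\tau)}{\Phi_\ep(\tau)} .
\]
The left-hand side of (\ref{r6}) is therefore $\pr{R_\ep(\tau)}{e^{-\sigma \B} \Phi}$. The tensor $\vwe \otimes \vwe + \pi_\ep \mathbb{I}$ is bounded in $L^\infty(0,T;L^1(\Omega))$, so
\[
\big| \pr{R_\ep(\tau)}{e^{-\sigma \B} \Phi} \big| \leq \eta_\ep \| \Phi \|_{W^{3,2}} + c \int_0^\tau d \Big( \sigma + \frac{t - \tau}{\ep} \Big) \dd t,
\]
where
\[
d(t) = \| \Grad e^{-t\B} \Phi \|_{L^\infty} + | \pr{\Gamma}{e^{-t\B} \Phi} | .
\]
The function $d$ is bounded, and it vanishes at $\pm \infty$ by Proposition \ref{Pd1}. For any $M > 0$, the last integral is at most
\[
2 \ep M \sup_{\R} d + T \sup_{|t| > M} d(t),
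\]
whatever $\tau$ and $\sigma$ are. It suffices to take $M = \ep^{-1/2}$.
\end{proof}

We draw three consequences. The choice $\Phi = W_0$, $\sigma = \tau/\ep$ gives
\begin{equation} \label{c2}
\pr{R_\ep(\tau)}{W_\ep(\tau)} = o(1).
\end{equation}
Next, for $\Phi \in \N^\perp$ we have $\pr{Z_\ep(t)}{\Phi} = \pr{R_\ep(t)}{\Phi} + \pr{W_\ep(t)}{\Phi}$. This tends to zero for every non-exceptional $t > 0$, by the lemma with $\sigma = 0$ and Proposition \ref{Pd1}(ii). Taking $\Phi = F(t)$ and $\Phi = \Gamma$, we obtain by dominated convergence
\begin{equation} \label{c3}
\int_0^T \big( | \pr{Z_\ep}{F} | + | \pr{Z_\ep}{\Gamma} | \big) \dd t \to 0 .
\end{equation}
Finally, $\pr{U_\ep - Z_\ep}{\Gamma} = O(\ep)$, so (\ref{r3}) and (\ref{c3}) reduce the energy inequality (\ref{r4}) to
\begin{equation} \label{c4}
\| Z_\ep(\tau) \|^2 \leq \| Z_0 \|^2 + o(1).
\end{equation}

\subsection{Testing with the limit flow}

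Now take $\Phi = Y$ in (\ref{r6}). We have $L_\ep Y = \partial_t Y$ and $\pr{\Gamma}{Y} = 0$, and the pressure term drops out because $\Div \vv = 0$. Moreover,
\[
\vwe \otimes \vwe : \Grad \vv = (\vwe - \vv) \otimes (\vwe - \vv) : \Grad \vv + \vwe \cdot \Big( \vv \cdot \Grad \vv + \frac12 \Grad |\vv|^2 \Big) - \frac12 \vv \cdot \Grad |\vv|^2 ,
\]
and the last term has integral zero. By the definition of $F$,
\begin{multline*}
\pr{Z_\ep(\tau)}{Y(\tau)} - \pr{Z_0}{Y(0)} \\
= \int_0^\tau \Big( \pr{Z_\ep}{F} + \intO{ (\vwe - \vv) \otimes (\vwe - \vv) : \Grad \vv } \Big) \dd t + o(1).
\end{multline*}
The term with $F$ is $o(1)$ by (\ref{c3}). In the other one we use
\[
|\vwe - \vv|^2 \leq |Z_\ep - Y|^2 \leq 2 |R_\ep|^2 + 2 |W_\ep|^2 .
\]
Proposition \ref{Pd1}(ii) with $g = |\Grad \vv(t)|$, and dominated convergence, give
\[
\int_0^T \!\! \intO{ |\Grad \vv| \, |W_\ep|^2 } \dd t \leq \| W_0 \| \int_0^T \big\| \, |\Grad \vv| \, W_\ep \big\| \dd t \to 0 .
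\]
Hence, with $\Lambda = \| \Grad \vv \|_{L^\infty((0,T) \times \Omega)}$,
\begin{equation} \label{c5}
\pr{Z_\ep(\tau)}{Y(\tau)} \geq \pr{Z_0}{Y(0)} - 2 \Lambda \int_0^\tau \| R_\ep \|^2 \dd t + o(1).
\end{equation}

\subsection{Conclusion}

We expand $\| Z_\ep - Y \|^2$ in two ways. By (\ref{c4}), (\ref{c5}), and (\ref{d5}),
\[
\| Z_\ep(\tau) - Y(\tau) \|^2 \leq \| Z_0 - Y(0) \|^2 + 4 \Lambda \int_0^\tau \| R_\ep \|^2 \dd t + o(1).
\]
On the other hand, $Z_\ep - Y = R_\ep + W_\ep$, so (\ref{c2}) gives
\[
\| Z_\ep(\tau) - Y(\tau) \|^2 = \| R_\ep(\tau) \|^2 + \| W_0 \|^2 + o(1).
\]
Since $W_0 = Z_0 - Y(0)$, the energy of the wave cancels, and
\[
\| R_\ep(\tau) \|^2 \leq 4 \Lambda \int_0^\tau \| R_\ep \|^2 \dd t + o(1).
\]
Gronwall's lemma proves (\ref{c1}).

Let $K \subset \Omega$ be compact. By Proposition \ref{Pd1}(ii) and dominated convergence, $W_\ep \to 0$ in $L^2((0,T) \times K)$. Together with (\ref{c1}), this shows that
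\[
z_\ep \to q, \quad \sqrt{\vre} \vue \to \vv \quad \mbox{in}\ L^2((0,T) \times K).
\]
As $\vr^{(1)}_\ep - z_\ep = O(\ep)$ in $L^\infty(0,T;L^1(\Omega))$, we also get $\vr^{(1)}_\ep \to q$ in $L^1((0,T) \times K)$.

Finally, $\sqrt{\vre} \vue$ is bounded in $L^\infty(0,T;L^2)$ by (\ref{r5}). By (\ref{r2}), the parts of $\vr^{(1)}_\ep$ on the sets $\{ |\vr^{(1)}_\ep| \leq 1 \}$ and $\{ |\vr^{(1)}_\ep| > 1 \}$ are bounded in $L^\infty(0,T;L^2)$ and $L^\infty(0,T;L^\beta)$, respectively. Smooth compactly supported functions are dense in the preduals $L^1(0,T;L^2)$ and $L^1(0,T;L^2 \cap L^{\beta/(\beta - 1)})$, so the weak-(*) limits follow from the local ones. Theorem \ref{Tm1} is proved. \qed

\end{document}
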